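\documentclass{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\B}{{\mathcal L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\Hom}{{\mathrm {Hom}}}
\newcommand{\dist}{{\mathrm {dist}}}

\begin{document}
\title[Semiprojectivity and Matrix Algebras]{Semiprojectivity Does Not Descend from Matrix Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a separable C*-algebra $A$ can fail to be semiprojective, or even weakly semiprojective, although $M_2(A)$ is
projective. More generally, for each $n\geq2$ there is an $A$ such that $M_k(A)$ is projective for $k\geq n$, while for $k<n$
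it is not even homotopy dominated by a semiprojective C*-algebra. Along the way we determine when the pullback of a full corner
in a stable liminal quotient of a semiprojective C*-algebra is semiprojective. We also obtain a split extension with projective
ideal and quotient $\C$ which is not weakly semiprojective.
\end{abstract}

\maketitle

\section{Introduction}

Projectivity and semiprojectivity survive very few of the standard constructions on C*-algebras. One of the exceptions, and
the source of many of the known examples, is the formation of matrix algebras.

\begin{Thm} {\sc [Loring's Matrix Theorem]} \cite[10.2.3, 14.3.1]{Loring}\label{LoringMatrix}
Let $A$ be a separable C*-algebra and $n$ a positive integer. If $A$ is projective, so is $M_n(A)$. If $A$ is semiprojective,
so is $M_n(A)$.
\end{Thm}

Does the converse hold? For unital $A$ it does, since semiprojectivity is a Morita invariant among unital C*-algebras
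\cite[2.29]{BlackadarShape}. For nonunital $A$, the semiprojective statement is the most basic case of Blackadar's conjecture on
full corners \cite[4.4]{BlackadarSimple}. It was verified for commutative C*-algebras by S{\o}rensen and Thiel
\cite{SorensenThiel}, and for subhomogeneous C*-algebras by Enders \cite{EndersSub}. Eilers and Katsura \cite{EilersKatsura}
disproved the conjecture for general full corners, using properly infinite projections in graph algebras. As far as I know,
the matrix case has remained open, for projectivity as well as for semiprojectivity.

The difficulty is easy to locate. Given a homomorphism from $A$ to $B/J$, we can amplify it and lift the amplification. This
produces $n$ equivalent orthogonal homomorphisms from $A$ to $M_n(B)$, and we then have to fit one of them into $B$. So we must
divide a comparison of positive elements by $n$, which cannot be done in a general C*-algebra.

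\smallskip

We show that the converse of \ref{LoringMatrix} is false in both cases. If $Q$ is the universal C*-algebra generated by a
contraction and $n\geq2$, there is a C*-subalgebra $A$ of $Q$ with $M_k(A)\cong M_k(Q)$ for all $k\geq n$, such that for $k<n$
the algebra $M_k(A)$ is neither weakly semiprojective nor homotopy dominated by a semiprojective C*-algebra (\ref{Main}).
The proof gives some other results: an isomorphism theorem for pullbacks of stable corners (\ref{Iso}), a characterization of
the semiprojective pullbacks (\ref{Char}), and a counterexample with projective ideal to Blackadar's conjecture on split
extensions (\ref{Split}).

The construction can be interpreted using Blackadar's Homotopy Lifting Theorem \cite{BlackadarHLT}. Let $C$ be a quotient of a projective
C*-algebra $Q$, let $D$ be a C*-subalgebra of $C$, and let $A$ be the preimage of $D$ in $Q$. By \cite[5.2]{BlackadarHLT}, a
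homomorphism from a semiprojective C*-algebra to $D$ lifts to $A$ exactly when it is null-homotopic in $C$. Thus $A$ measures
the difference between $D$ and $C$ up to homotopy, and we use a $D$ for which the difference disappears on passing to
matrices. Lifting homotopies with control then gives the isomorphisms. In the other direction, the theorem of
\cite{BlackadarHLT} that close homomorphisms are joined by a short path turns a nontrivial homotopy class into an obstruction
to semiprojectivity.

The algebras $D$ we use are essentially R{\o}rdam's nonstable C*-algebras with stable matrix algebras \cite{RordamStable},
which rest on the Euler class technique of Villadsen \cite{Villadsen}. The pullback construction has a commutative antecedent in
Keesling's cell-like image of the Hilbert cube which is not an ANR \cite{Keesling}.

\section{Approximating Homomorphisms}

Homomorphisms are *-homomorphisms and ideals are closed and two-sided. Limits and paths of homomorphisms are taken in the
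point-norm topology. We write $B^+$ for $B$ with a unit adjoined.

A separable C*-algebra $P$ is {\em projective} if every homomorphism from $P$ to a quotient $B/J$ lifts to $B$. It is
{\em semiprojective} if, when $J$ is the closure of the union of an increasing sequence of ideals $J_m$, every such homomorphism
lifts to some $B/J_m$. It is {\em weakly semiprojective} if every homomorphism from $P$ to an algebra
$\prod B_m/\bigoplus B_m$ lifts to $\prod B_m$. Each of these properties implies the next. A projective C*-algebra is
contractible, since its identity map lifts to its cone.

Weak semiprojectivity will be used through the following well-known observation.

\begin{Prop}\label{Approx}
Let $D$ be a C*-algebra with an approximate unit $(h_m)_{m\geq1}$, and put $D_m=[h_mDh_m]^-$. If $P$ is weakly semiprojective
and $\phi:P\to D$ is a homomorphism, then there are homomorphisms $\phi_m:P\to D_m$ with $\phi_m\to\phi$.
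\end{Prop}

\begin{proof}
Since $h_m\phi(x)h_m\to\phi(x)$, the map $x\mapsto(h_m\phi(x)h_m)_m$ induces a homomorphism from $P$ to
$\prod D_m/\bigoplus D_m$. Let the $\phi_m$ be the coordinates of a lift.
\end{proof}

For semiprojective C*-algebras, approximations can be converted into homotopies. The next result is deduced in
\cite{BlackadarHLT} from the partial lifting theorem with specified quotient.

\begin{Thm} \cite[4.2]{BlackadarHLT}\label{ShortPath}
Let $P$ be semiprojective, with generators $x_1,x_2,\dots$ such that $\|x_j\|\to0$, and let $\epsilon>0$. There is a $\delta>0$
with the following property. If $B$ is any C*-algebra and $\phi_0,\phi_1:P\to B$ satisfy
$\|\phi_0(x_j)-\phi_1(x_j)\|<\delta$ for all $j$, then $\phi_0$ and $\phi_1$ are the endpoints of a path of homomorphisms
$\phi_t:P\to B$ with $\|\phi_t(x_j)-\phi_0(x_j)\|<\epsilon$ for all $j$ and $t$.
\end{Thm}

Since $\|x_j\|\to0$, a convergent sequence of homomorphisms converges uniformly on the $x_j$. It will be important in
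\ref{Char} that $\delta$ is independent of $B$.

\section{Pullbacks of Stable Corners}

In this section and the next we keep the following notation. $Q$ is a separable C*-algebra, and $\kappa:Q\to C$ is a surjective
homomorphism with kernel $I$. We are given a projection $p$ in the multiplier algebra $M(C)$ such that the corner $D=pCp$ is full
in $C$, and we put
$$A=\kappa^{-1}(D)\ .$$
Thus $A$ is the pullback in the commutative diagram with exact rows
\[
\xymatrix{
0\ar[r] & I\ar[r]\ar@{=}[d] & A\ar[r]\ar@{^{(}->}[d] & D\ar[r]\ar@{^{(}->}[d] & 0\\
0\ar[r] & I\ar[r] & Q\ar[r]^{\kappa} & C\ar[r] & 0
}
\]
The algebras $M_k(Q)$, $M_k(C)$, $M_k(D)$, $M_k(A)$ form a diagram of the same kind.

If $D$ is stable, we will push $C$ almost into $D$ by a homotopy which hardly moves a given finite subset of $D$, and lift
this homotopy to $Q$ without losing the control. The homotopies are inner, so the lifting is elementary and needs no
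hypothesis on $Q$.

\begin{Lem}\label{ControlLift}
Let $h\in C$ be skew-adjoint, $F$ a finite subset of $Q$, and $\epsilon>0$. Suppose $\|h\kappa(a)\|<\epsilon$ for all $a\in F$.
Then the path $(e^{th})$ ($0\leq t\leq1$) lifts to a path of unitaries $(u_t)$ in $Q^+$ with $u_0=1$ and $\|u_ta-a\|<\epsilon$
for all $a\in F$ and all $t$.
\end{Lem}

\begin{proof}
Let $g$ be a skew-adjoint lift of $h$, and $(e_\lambda)$ an approximate unit for $I$ which is quasicentral in $Q$
\cite{Arveson}. Each $g_\lambda=(1-e_\lambda)g(1-e_\lambda)$ is a skew-adjoint lift of $h$. For $a\in F$ we have
$\|g_\lambda a-(1-e_\lambda)^2ga\|\to0$, so
$$\limsup_\lambda\|g_\lambda a\|\leq\lim_\lambda\|(1-e_\lambda)ga\|=\|h\kappa(a)\|<\epsilon\ .$$
Fix $\lambda$ with $\|g_\lambda a\|<\epsilon$ for all $a\in F$, and put $u_t=e^{tg_\lambda}$. The estimate follows from
$u_ta-a=\int_0^tu_sg_\lambda a\,ds$.
\end{proof}

\begin{Lem}\label{Rotate}
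Suppose $D$ is stable. Let $F\subseteq D$ and $G\subseteq C$ be finite, and $\epsilon>0$. Then there is a skew-adjoint $h\in C$
with $\|hd\|<\epsilon$ for all $d\in F$ and $\|(1-p)e^hc\|<\epsilon$ for all $c\in G$.
\end{Lem}

\begin{proof}
Since $D$ is full, the span of $CpC$ is dense in $C$. So there are $x_1,\dots,x_r\in pC(1-p)$ such that, for each $c\in G$, the
element $(1-p)c$ is within $\epsilon/4$ of a sum $\sum_ix_i^*c_i$ with $c_i\in C$. Put $s=\sum_ix_i^*x_i$, and for $\eta>0$ put
$$f_\eta(\lambda)=\cos\left(\frac{\pi}{2}\sqrt{\frac{\lambda}{\eta+\lambda}}\right)\qquad(\lambda\geq0)\ .$$
As $\eta$ decreases to $0$, $\lambda f_\eta(\lambda)^2$ decreases to $0$, uniformly on $[0,\|s\|]$ by Dini's theorem. Hence
$\|f_\eta(s)x_i^*\|^2\leq\|sf_\eta(s)^2\|\to0$. Since $|f_\eta|\leq1$, we can fix $\eta$ so that
$$\|f_\eta(s)(1-p)c\|<\frac{\epsilon}{2}$$
for all $c\in G$. Put $y_i=x_i(\eta+s)^{-1/2}\in pC(1-p)$ and $b=\sum_iy_i^*y_i=s(\eta+s)^{-1}$.

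Since $D$ is stable, $M(D)=pM(C)p$ contains isometries $S_1,S_2,\dots$ with mutually orthogonal ranges such that $\|dS_j\|\to0$
for all $d\in D$. Then $\|cS_j\|^2=\|S_j^*(pc^*cp)S_j\|\to0$ for all $c\in C$. Put
$$z_j=\sum_{i=1}^rS_{j+i}\,y_i\in pC(1-p)\ ,\qquad h_j=\frac{\pi}{2}(z_j-z_j^*)\ .$$
We have $z_j^*z_j=b$ for all $j$, and $\|z_j^*c\|\to0$ for all $c\in C$. If $d\in D$ then $z_jd=0$, so $\|h_jd\|\to0$.
From $(1-p)h_j=-\frac{\pi}{2}z_j^*$ and $(1-p)h_j^2=-\frac{\pi^2}{4}b$ we get, by summing the exponential series,
$$(1-p)e^{h_j}=f_\eta(s)(1-p)-g(b)z_j^*$$
where $g$ is the entire function $\lambda^{-1/2}\sin(\frac{\pi}{2}\lambda^{1/2})$. Thus $h=h_j$ has the required properties for
all large $j$.
\end{proof}

\begin{Thm} {\sc [Stable Corner Isomorphism Theorem]}\label{Iso}
If $D$ is stable, then $A\cong Q$.
\end{Thm}

\begin{proof}
We first show that for finite sets $F\subseteq A$ and $G\subseteq Q$, and $\epsilon>0$, there is a unitary $u\in Q^+$ with
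$$\|uau^*-a\|<\epsilon\quad(a\in F)\ ,\qquad\dist(ubu^*,A)<\epsilon\quad(b\in G)\ .$$
We may assume $F$ and $G$ are closed under adjoints. Apply \ref{Rotate} to $\kappa(F)$, $\kappa(G)$, and $\epsilon/2$, and then
apply \ref{ControlLift} to get a unitary lift $u$ of $e^h$ with $\|ua-a\|<\epsilon/2$ on $F$. For $a\in F$,
$$\|uau^*-a\|\leq\|ua-a\|+\|ua^*-a^*\|<\epsilon\ .$$
For $b\in G$, put $c=e^h\kappa(b)e^{-h}$. Since $A$ contains $I$,
$$\dist(ubu^*,A)=\dist(c,D)\leq\|c-pcp\|\leq\|(1-p)c\|+\|(1-p)c^*\|<\epsilon\ .$$

The rest is Elliott's one-sided intertwining argument (cf.\ \cite[2.3.5]{RordamBook}). Let $(a_i)$ and $(b_i)$ be dense sequences
in $A$ and $Q$, and put $w_0=1$. Inductively choose unitaries $u_m\in Q^+$ and elements $a_{i,m}\in A$ ($i\leq m$) so that,
with $w_m=w_{m-1}u_m^*$,
$$\|w_m^*b_iw_m-a_{i,m}\|<2^{-m}\qquad(i\leq m)$$
and $\|u_mau_m^*-a\|<2^{-m}$ whenever $a$ is one of the $a_i$ with $i\leq m$ or one of the $a_{i,l}$ with $l<m$. Then
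$\theta(a)=\lim_mw_maw_m^*$ exists for each $a=a_i$, hence for all $a\in A$, and $\theta$ is an isometric homomorphism from
$A$ to $Q$. For $i\leq m$ we have
$$\|\theta(a_{i,m})-b_i\|\leq\sum_{l>m}2^{-l}+\|w_ma_{i,m}w_m^*-b_i\|<2^{1-m}\ ,$$
so $\theta$ is surjective.
\end{proof}

\section{Semiprojectivity of the Pullback}

We now turn to the converse of \ref{Iso}. The main point is that homomorphisms from $A$ to sufficiently small C*-algebras
cannot tell $A$ from $Q$.

\begin{Prop}\label{Extend}
Suppose $D$ has no nonzero finite-dimensional representations. Let $B$ be a C*-algebra all of whose irreducible representations
are finite-dimensional. Then every homomorphism $\psi:A\to B$ extends to a homomorphism $\bar\psi:Q\to B$.
\end{Prop}

\begin{proof}
Put $B_0=\psi(A)$. An irreducible representation of $B_0$ is contained in the restriction of an irreducible representation of
$B$, so it is finite-dimensional. Since $B_0/\psi(I)$ is a quotient of both $B_0$ and $D$, it has no irreducible
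representations. Thus $\psi(I)=B_0$.

There is therefore a homomorphism $\bar\psi:Q\to M(B_0)$ with $\bar\psi(b)\psi(x)=\psi(bx)$ for $b\in Q$ and $x\in I$, and it
agrees with $\psi$ on $A$. The ideal $\bar\psi^{-1}(B_0)$ of $Q$ contains $A$. So it contains $I$, and its image in $C$
contains the full corner $D$. Hence it is all of $Q$.
\end{proof}

We will use the stability criterion of Hjelmborg and R{\o}rdam \cite[2.1, 2.2]{HjelmborgRordam}: a separable C*-algebra $D$ is
stable if, for every positive $d\in D$ and every $\epsilon>0$, there is a $z\in D$ with $\|z^*z-d\|<\epsilon$ and
$\|z^2\|<\epsilon$. Recall also that $C$ is {\em liminal} if it acts by compact operators in every irreducible representation.

\begin{Prop}\label{Weak}
Suppose $C$ is stable and $D$ has no nonzero finite-dimensional representations. Then $D$ is stable under either of the
following conditions.
\begin{enumerate}
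\item[(i)] $\kappa|_A$ is a limit of homomorphisms $\psi_m:A\to D_m$, where each $D_m$ is a C*-subalgebra of $D$ all of whose
irreducible representations are finite-dimensional.
\item[(ii)] $C$ is liminal and $A$ is weakly semiprojective.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) Let $d\in D$ be positive and $\epsilon>0$. Since $C$ is stable, there is an isometry $S\in M(C)$ for which $z=Sd^{1/2}$
satisfies $\|z^2\|<\epsilon$. Let $y\in Q$ be a lift of $z$. The elements $z^*z=d$ and $(z^2)^*z^2=d^{1/2}S^*dSd^{1/2}$ lie
in $D$, so $y^*y$ and $(y^2)^*y^2$ lie in $A$. Extend $\psi_m$ to $\bar\psi_m:Q\to D_m$ by \ref{Extend}, and put
$z_m=\bar\psi_m(y)\in D$. Then
$$z_m^*z_m=\psi_m(y^*y)\to d\ ,\qquad\|z_m^2\|^2=\|\psi_m((y^2)^*y^2)\|\to\|z^2\|^2<\epsilon^2\ .$$
So the criterion is satisfied.

(ii) Let $h$ be strictly positive in $D$, and choose an approximate unit $h_m=f_m(h)$, where each $f_m$ vanishes near $0$.
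Then $h_m$ has finite rank in every irreducible representation of $C$, so the irreducible representations of the hereditary
subalgebra $D_m=[h_mDh_m]^-$ are finite-dimensional. By \ref{Approx}, condition (i) holds.
\end{proof}

If $A$ is semiprojective, the hypothesis on the representations of $D$ can be removed by means of \ref{ShortPath}.

\begin{Thm} {\sc [Pullback Theorem]}\label{Char}
Suppose $Q$ is semiprojective and $C$ is stable and liminal. The following are equivalent.
\begin{enumerate}
\item[(i)] $D$ is stable.
\item[(ii)] $A\cong Q$.
\item[(iii)] $A$ is semiprojective.
\end{enumerate}
\end{Thm}

\begin{proof}
(i) implies (ii) by \ref{Iso}, and (ii) trivially implies (iii). Assume (iii). By \ref{Weak} it suffices to show that $D$ has
no finite-dimensional irreducible representation.

Suppose it has one. Then there is an irreducible representation $\sigma$ of $C$, on a separable Hilbert space $\cH$, such that
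$\cH_0=\sigma(p)\cH$ is nonzero and finite-dimensional. Put $\rho=\sigma\circ\kappa$. Then $\rho(Q)=\cK(\cH)$,
$\rho(A)=\B(\cH_0)$, and $\rho(I)=0$. Choose a positive $a\in A$ such that $\rho(a)$ is the projection onto $\cH_0$, and
finite-dimensional subspaces $\cH_0\subseteq\cH_1\subseteq\cdots$ with dense union. By \ref{Approx} there are homomorphisms
$\rho_m:Q\to\B(\cH_m)$ converging to $\rho$.

Both $\rho|_A$ and $\rho_m|_A$ take values in $\B(\cH_m)$. Apply \ref{ShortPath} to $A$, with $\epsilon=\frac12$ and a generating
sequence containing $a$. For a sufficiently large $m$ we obtain a path $\phi_t:A\to\B(\cH_m)$ with $\phi_0=\rho|_A$,
$\phi_1=\rho_m|_A$, and $\|\phi_t(a)-\rho(a)\|<\frac12$ for all $t$. In particular, $\frac12$ is never an eigenvalue of
$\phi_t(a)$, and $\|\rho_m(a)\|>\frac12$.

Every representation of $Q$ on $\cH_m$ is the direct sum of the canonical extension of its restriction to $I$ and a
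representation of $C$. The second summand is zero because $C$ is stable. So the restriction map
$$\Hom(Q,\B(\cH_m))\to\Hom(I,\B(\cH_m))$$
is a continuous bijection of compact Hausdorff spaces, hence a homeomorphism. Therefore the extensions
$\psi_t:Q\to\B(\cH_m)$ of the $\phi_t|_I$ form a continuous path, with $\psi_0=0$ and $\psi_1=\rho_m$.

The operator $\psi_t(a)$ agrees with $\phi_t(a)$ on the reducing subspace spanned by $\phi_t(I)\cH_m$, and is zero on its
complement. So $\|\psi_t(a)\|$ is either $0$ or an eigenvalue of $\phi_t(a)$, and is never $\frac12$. But it varies continuously
from $0$ to $\|\rho_m(a)\|>\frac12$, a contradiction.
\end{proof}

\section{The Matrix Counterexample}

From now on $Q$ is the universal (nonunital) C*-algebra generated by a contraction. It is projective, because contractions lift
to contractions. Fix $n\geq2$, and put
$$Z=\prod_{j=1}^\infty\C P^{n-1}\ .$$
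Let $L_j$ be the pullback to $Z$ of the hyperplane line bundle on the $j$'th factor, and $\Gamma(L_j)$ its module of continuous
sections. Let $\cH_Z$ be the standard Hilbert $C(Z)$-module, and put
$$\cE=\bigoplus_{j=1}^\infty\Gamma(L_j)\ ,\qquad C=\cK(\cE\oplus\cH_Z)\ ,\qquad D=\cK(\cE)\ .$$
Kasparov's stabilization theorem \cite[13.6.2]{BlackadarK} says that $\mathcal F\oplus\cH_Z\cong\cH_Z$ for every countably
generated Hilbert $C(Z)$-module $\mathcal F$. Thus $C\cong C(Z)\otimes\cK$, which is stable and liminal. The fibers of $\cE$ are
infinite-dimensional, so $D$ is a full corner of $C$ with no nonzero finite-dimensional representations. Since
$C(Z)\otimes\cK$ is singly generated \cite{OlsenZame}, there is a surjection $\kappa:Q\to C$. As before, put $I=\ker\kappa$ and
$A=\kappa^{-1}(D)$.

\begin{Prop}\label{Large}
If $k\geq n$, then $M_k(D)$ is stable.
\end{Prop}

\begin{proof}
The $n$ homogeneous coordinates are sections of $L_j$ with no common zero. So the direct sum of $k$ copies of $L_j$ has a
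trivial line bundle as an orthogonal summand. Hence $\cE^k$ has $\cH_Z$ as an orthogonal summand, and $\cE^k\cong\cH_Z$ by the
stabilization theorem. Thus $M_k(D)=\cK(\cE^k)\cong C(Z)\otimes\cK$.
\end{proof}

For smaller $k$ we use Chern classes. Fix $k<n$, and use a prime to denote passage to $k\times k$ matrices, so that
$A'=M_k(A)$, $D'=\cK(\cE^k)$, and so on. Let $q_m\in D'$ be the projection corresponding to the bundle
$$V_m=L_1^{\oplus k}\oplus\cdots\oplus L_m^{\oplus k}$$
of rank $km$. The $q_m$ form an approximate unit for $D'$, and each $q_mD'q_m$ is homogeneous. Regard $Z_m=(\C P^{n-1})^m$ as a
subspace of $Z$ by fixing the remaining coordinates. Its integral cohomology ring is
$\mathbb{Z}[\xi_1,\dots,\xi_m]/(\xi_1^n,\dots,\xi_m^n)$, where $\xi_j=c_1(L_j)$. Since $k<n$,
$$c_{km}(V_m|_{Z_m})=\xi_1^k\cdots\xi_m^k\neq0\ .$$

\begin{Prop}\label{Essential}
If $k<n$, the quotient map $\kappa'|_{A'}:A'\to D'$ is not homotopic to zero.
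\end{Prop}

\begin{proof}
Let $e\in C'$ be a projection corresponding to the trivial line bundle, and $b\in Q'$ a self-adjoint lift of $e$. The loop
$t\mapsto\exp(2\pi ite)$ lifts to the path $t\mapsto\exp(2\pi itb)$, whose endpoint
$$w=\exp(2\pi ib)$$
is a unitary in $1+I'$. Its class in $K_1(I')$ is the image of $[e]$ under the exponential map of the extension
$0\to I'\to Q'\to C'\to0$. As in the proof of \ref{Large}, there is a projection $f\in M_n(D')$ which also corresponds to the
trivial line bundle, so that $[f]=[e]$ in $K_0(C')$. By naturality, $[w]$ is the image of $[f]$ under the exponential map of
$0\to I'\to A'\to D'\to0$.

Suppose $\phi_t:A'\to D'$ is a path with $\phi_0=0$ and $\phi_1=\kappa'|_{A'}$. It defines a homomorphism $\Phi$ and a
commutative diagram with exact rows
\[
\xymatrix @C=1.3pc {
0\ar[r] & I'\ar[r]\ar[d] & A'\ar[r]\ar[d]^{\Phi} & D'\ar[r]\ar@{=}[d] & 0\\
0\ar[r] & C_0((0,1),D')\ar[r] & C_0((0,1],D')\ar[r] & D'\ar[r] & 0
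}
\]
Then $u=1+\Phi(w-1)$ is a loop of unitaries in $1+D'$. By naturality again, it has the same class in $K_1(C_0((0,1),D'))$ as the
loop $t\mapsto\exp(2\pi itf)$. So in $K_1(C_0((0,1),C'))$ it has the same class as $t\mapsto\exp(2\pi ite)$.

For large $m$, the loop $1+q_m(u-1)q_m$ is at distance less than $1$ from $u$. Replacing $u$ by the unitary part of this loop,
which does not change its class, we may regard $u$ as a loop of unitary automorphisms of $V_m$. Restrict to $Z_m$, and use $u$
as a clutching function to construct a bundle $W$ of rank $km$ over $Z_m\times S^2$.

Clutching induces a homomorphism from $K_1(C_0((0,1)\times Z_m)\otimes\cK)$ to $K^0(Z_m\times S^2)$. Omitting pullbacks from the
notation, it sends $[u]$ to $[W]-[V_m]$. It sends the class of $t\mapsto\exp(2\pi ite)$ to $[H]-1$, where $H$ is a line bundle
on $S^2$ whose first Chern class $\zeta$ generates $H^2(S^2;\mathbb{Z})$. Therefore $[W]=[V_m]+[H]-1$, and the total Chern class
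of $W$ is $c(V_m)(1+\zeta)$. In particular, by the K\"unneth theorem,
$$c_{km+1}(W)=\xi_1^k\cdots\xi_m^k\,\zeta\neq0\ .$$
This is impossible for a bundle of rank $km$.
\end{proof}

Recall that $B$ is {\em homotopy dominated} by $P$ if there are homomorphisms $\alpha:B\to P$ and $\beta:P\to B$ such that
$\beta\circ\alpha$ is homotopic to the identity of $B$.

\begin{Thm} {\sc [Matrix Counterexample]}\label{Main}
Let $Q$ be the universal C*-algebra generated by a contraction, and $n\geq2$. There is a C*-subalgebra $A$ of $Q$ with the
following properties.
\begin{enumerate}
\item[(i)] If $k\geq n$, then $M_k(A)\cong M_k(Q)$. In particular, $M_k(A)$ is projective.
\item[(ii)] If $k<n$, then $M_k(A)$ is not homotopy dominated by any semiprojective C*-algebra. In particular, it is neither
semiprojective nor contractible.
\item[(iii)] If $k<n$, then $M_k(A)$ is not weakly semiprojective.
\end{enumerate}
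\end{Thm}

\begin{proof}
Let $A$ be the algebra constructed above.

(i) By \ref{Large}, we can apply \ref{Iso} to the full corner $M_k(D)$ of $M_k(C)$. This gives $M_k(A)\cong M_k(Q)$, which is
projective by \ref{LoringMatrix}.

(ii) Suppose $P$ is semiprojective, and $\alpha:A'\to P$ and $\beta:P\to A'$ are such that $\beta\circ\alpha$ is homotopic to the
identity. By \ref{Approx} there are homomorphisms $\phi_m:P\to q_mD'q_m$ converging to $\kappa'\circ\beta$. By \ref{ShortPath},
for large $m$ the maps $\phi_m$ and $\kappa'\circ\beta$ are homotopic as homomorphisms into $D'$. So $\kappa'|_{A'}$ is
homotopic to
$$\phi_m\circ\alpha:A'\to q_mD'q_m\ .$$
By \ref{Extend}, this homomorphism factors through $Q'$, which is contractible. Hence $\kappa'|_{A'}:A'\to D'$ is homotopic to
zero, contradicting \ref{Essential}. For the last assertion of (ii), note that a contractible C*-algebra is homotopy dominated
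by $\{0\}$.

(iii) The algebra $D'$ is not stable, since otherwise $A'\cong Q'$ by \ref{Iso}, contrary to (ii). So $A'$ is not weakly
semiprojective, by \ref{Weak}(ii).
\end{proof}

\section{Extensions and Other Examples}

In this section $A$ is the algebra of \ref{Main} for $n=2$, and the $q_m$ are the projections defined above for $k=1$.
The algebra $A$ is finitely generated, by the matrix entries of a finite generating set for $M_2(A)\cong M_2(Q)$. It is also
residually finite-dimensional, as is every C*-subalgebra of a projective C*-algebra \cite{Loring}.

Blackadar conjectured in \cite[4.5]{BlackadarSimple} that a split extension with semiprojective ideal and quotient $\C$ is
semiprojective. Counterexamples were found by Eilers and Katsura \cite{EilersKatsura} and by S{\o}rensen \cite{Sorensen}. They
depend on infinite projections. In the other direction, Enders \cite{EndersCodim} proved that semiprojectivity always passes to
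C*-subalgebras of finite codimension. The next result shows that the conjecture fails even when the ideal is projective.

\begin{Cor}\label{Split}
There is a split exact sequence
$$0\to P\to B\to\C\to0$$
in which $P$ is projective and $B$ is residually finite-dimensional but not weakly semiprojective.
\end{Cor}

\begin{proof}
Let $P=M_2(A)$ and $B=P+\C e_{11}\subseteq M_2(A^+)$. Only the last assertion needs proof. Put $D_m=q_mDq_m$. The map
$a\mapsto(q_m\kappa(a)q_m)_m$ induces a homomorphism from $A$ to $\prod D_m/\bigoplus D_m$. Extend it unitally to $A^+$,
amplify, and restrict to $B$. We obtain a homomorphism from $B$ to $\prod M_2(D_m)/\bigoplus M_2(D_m)$ which sends $e_{11}$ to
the class of $(q_m\oplus0)_m$.

Suppose it lifts to a sequence of homomorphisms $\Psi_m:B\to M_2(D_m)$. Then $\|\Psi_m(e_{11})-(q_m\oplus0)\|\to0$. After
conjugating by unitaries in $M_2(D_m)$ whose distance from the unit tends to $0$, we may assume $\Psi_m(e_{11})=q_m\oplus0$ for
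all large $m$. The restrictions of the $\Psi_m$ to $e_{11}Pe_{11}\cong A$ are then homomorphisms $\psi_m:A\to D_m$ converging to
$\kappa|_A$. By \ref{Weak}(i), $D$ is stable. We saw in the proof of \ref{Main} that it is not.
\end{proof}

\begin{Ex}
(A symmetry of a projective C*-algebra.)
Conjugation by the multiplier $\mathrm{diag}(1,-1)$ is an automorphism of order two of the projective C*-algebra $M_2(A)$. Its
fixed-point algebra is $A\oplus A$. This is not weakly semiprojective, since it has $A$ as a retract.
\end{Ex}

\begin{Ex}
(Finite-dimensional representations do not detect the failure.)
Let $B/J$ be a quotient all of whose irreducible representations are finite-dimensional. By \ref{Extend} and the projectivity
of $Q$, every homomorphism from $A$ to $B/J$ lifts to $B$. Moreover, a finite-dimensional representation of $Q$ is determined by
its restriction to $I$, so restriction is a homeomorphism from $\Hom(Q,M_N)$ onto $\Hom(A,M_N)$. Thus $\Hom(A,M_N)$ is
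homeomorphic to the closed unit ball of $M_N$ for every $N$.
\end{Ex}

Our examples are not nuclear, since $Q$ is not, and the construction needs a quotient such as $C(Z)\otimes\cK$ which has a
nonstable full corner with a stable matrix algebra. I do not know whether there is a nuclear counterexample. So:

\smallskip

If $A$ is separable and nuclear and $M_2(A)$ is semiprojective, is $A$ semiprojective?

\smallskip

For any separable $A$, the set of $k$ for which $M_k(A)$ is semiprojective is closed under taking multiples, by
\ref{LoringMatrix}. By \ref{Main}, every set $\{n,n+1,n+2,\dots\}$ occurs. I do not know whether any other nonempty set does.

\end{document}
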